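\documentclass[reqno,11pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbb H}
\newcommand{\la}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-uniqueness on complex spheres]{Non-uniqueness for the smoothly forced subcritical Schr\"odinger equation for the sublaplacian on complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing Schr\"odinger equation with nonlinearity $(1+|u|^2)^{(p-1)/2}u$ for the sublaplacian on $S^{2n+1}$, $n\ge2$. For every energy-subcritical exponent $p>1$ we construct a finite-energy datum and a $C^\infty$ force, both arbitrarily small, for which the Cauchy problem has a continuum of finite-energy weak solutions. The proof rests on a modulational instability of holomorphic spherical harmonics, present in the whole subcritical range.
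\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Cauchy theory of defocusing, energy-subcritical Schr\"odinger equations on $\mathbf R^d$ rests on two facts. Conservation of energy and compactness produce global weak solutions, and Strichartz estimates show that these solutions are unique \cite{GV,Kato}. The first fact holds in almost any geometry. The second depends on dispersion, and it is one of the main reasons for seeking Strichartz estimates on manifolds.

Here we consider the unit sphere $S^{2n+1}\subset\mathbf C^{n+1}$ with its sublaplacian
\[
\cL=-\sum_{j<k}\big(M_{jk}\overline M_{jk}+\overline M_{jk}M_{jk}\big),\qquad M_{jk}=\bar z_j\partial_{z_k}-\bar z_k\partial_{z_j},
\]
and the problem
\begin{equation}\label{nls}
i\partial_tu=\cL u+(1+|u|^2)^{\frac{p-1}2}u+f,\qquad u(0)=u_0 .
\end{equation}
Let $W^s=(I+\cL)^{-s/2}L^2$, and let $Q=2n+2$ be the homogeneous dimension. The energy
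\[
E(u)=\frac12\langle\cL u,u\rangle+\frac1{p+1}\int(1+|u|^2)^{\frac{p+1}2}
\]
is subcritical when $p<1+4/(Q-2)=1+2/n$. In this range $W^1$ embeds compactly in $L^{p+1}$ \cite{FS}.

For smooth $f$, a \emph{finite-energy solution} is a distributional solution $u\in C([0,1];L^2)\cap L^\infty([0,1];W^1)$ of \eqref{nls} such that, for all $t$,
\begin{equation}\label{balance}
\begin{aligned}
\|u(t)\|_{L^2}^2&=\|u_0\|_{L^2}^2+2\int_0^t\Im\langle f,u\rangle\,ds,\\
E(u(t))&\le E(u_0)+\int_0^t\Im\big\langle f,\cL u+(1+|u|^2)^{\frac{p-1}2}u\big\rangle\,ds .
\end{aligned}
\end{equation}
We prove that such solutions are not unique, however close $p$ is to $1$.

\begin{theorem}\label{main}
Let $n\ge2$ and $1<p<1+2/n$. There exist $u_0\in\bigcap_{s<2}W^s$ and $f\in C^\infty([0,1]\times S^{2n+1})$ such that \eqref{nls} has a family of finite-energy solutions $u^\xi$, $0\le\xi\le1$, no two of which coincide on any interval $[0,T]$, $T>0$.

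The datum is smooth outside one great circle, and it is bounded by a power of the logarithm of the distance to that circle. Given $s<2$ and $r\in\mathbf N$, the quantity $\|u_0\|_{W^s}+\|f\|_{C^r}$ may be taken arbitrarily small.
\end{theorem}

The force drops out of the equation for the difference of two solutions. Hence the usual uniqueness proofs, on $\mathbf R^d$ and elsewhere, are insensitive to a smooth force. Theorem \ref{main} shows that no argument of this kind can succeed in the energy space of $S^{2n+1}$, $n\ge2$. Our construction does use the force, and we do not settle the case $f=0$.

Strichartz estimates for $e^{it\cL}$ were proved by V. Casarino and M. M. Peloso \cite{CP}. They improve on Sobolev embedding for data whose bidegrees $(\ell,\ell')$ lie in a proper cone of $\mathbf N^2$, and give no gain near the two edges. Our datum lies essentially on the edge $\ell'=0$. The lack of dispersion there is analogous to the one found on the Heisenberg group by Bahouri, G\'erard and Xu \cite{BGX}. G\'erard and Grellier \cite{GG} observed that it prevents the flow of the cubic equation from being smooth in the energy space. Uniqueness of finite-energy weak solutions of that equation is stated as an open problem by Gassot \cite{Ga}.

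On compact Riemannian manifolds, Burq, G\'erard and Tzvetkov proved uniqueness of finite-energy solutions in dimension two, and for the cubic equation in dimension three \cite{BGT1}. Using highest weight spherical harmonics, they also showed that on the round sphere $S^6$ the flow is not uniformly continuous on bounded sets of $H^1$ for any subcritical exponent \cite{BGT2}. The nonlinearity in \eqref{nls} belongs to the class of smooth nonlinearities considered in \cite{BGT3}. A failure of smoothness or of uniform continuity does not decide uniqueness, while the non-uniqueness theorem of Christ \cite{Ch} concerns generalized solutions in negative Sobolev spaces.

Our datum is a sum of standing waves, close to multiples of monomials of rapidly increasing degree, concentrated on different Hopf fibres. Each wave is linearly unstable. Once perturbed, it seeds the instability of the next coarser one, and this chain brings information from infinite frequency in finite time.

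Instability as a source of non-uniqueness is familiar in fluid mechanics; see \cite{Vi,ABC} for examples with singular forces. Chains of instabilities across scales appear in \cite{Co,HQSZ}. Absorbing the errors of a multiscale construction into a smooth force is a device of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. We also use high order expansions in the manner of Grenier \cite{Gr}, and a reduction to $2\times2$ blocks like the one for the lowest Landau level equation in \cite{GGT}.

The specific difficulty here is that a wave which has left its equilibrium neither disperses nor dissipates, and we cannot follow its later evolution. We show that conservation laws confine it to its own fibre, and we couple two consecutive waves only during a short time window.

Section \ref{prelim} collects the tools from harmonic analysis. In Section \ref{beams} we construct the standing waves and study their instability. Section \ref{mainest} contains the construction of the force and the two main estimates, from which Theorem \ref{main} is deduced in Section \ref{end}. Section \ref{final} comments on the hypotheses.

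The letters $C,c$ denote positive constants that may change from line to line. The measure on the sphere is normalized, $\|\cdot\|$ is the $L^2$ norm, and $(v,w)=\Re\langle v,w\rangle$.

\section{Preliminary facts and notation}\label{prelim}

\subsection{\it Spherical harmonics}
On the space $\mathcal H^{\ell,\ell'}$ of spherical harmonics of bidegree $(\ell,\ell')$, the operator $\cL$ has eigenvalue $\lambda_{\ell,\ell'}=2\ell\ell'+n(\ell+\ell')$; see \cite{CP}. Let $Du=-i\partial_\theta u(e^{i\theta}z)|_{\theta=0}$, which equals $\ell-\ell'$ on $\mathcal H^{\ell,\ell'}$. We say that $u$ has \emph{frequency} $m$ if $Du=mu$. The Laplace--Beltrami operator is $\Delta=D^2+2\cL$, and $H^r$ denotes the classical Sobolev space. The operator
\[
\Box=\cL-nD=2\sum_{j<k}\overline M_{jk}^{\,*}\overline M_{jk}
\]
has eigenvalues $2\ell'(\ell+n)$. We denote by $\Pi$ the projection onto its kernel, and we write $|\nabla u|^2=\sum_{j<k}(|M_{jk}u|^2+|\overline M_{jk}u|^2)$.

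The heat semigroup $P_\tau=e^{-\tau\cL}$ is real and contracts $L^\infty$. We have $\dim\mathcal H^{\ell,\ell'}\le C(1+\lambda_{\ell,\ell'})^{n-1}(1+\ell+\ell')$, and $\lambda_{\ell+1,\ell'+1}-\lambda_{\ell,\ell'}$ is comparable to $1+\ell+\ell'$. Comparison with an integral gives, uniformly in $m$ and $0<\tau\le1$,
\begin{equation}\label{trace}
\sum_{\ell-\ell'=m}e^{-\tau\lambda_{\ell,\ell'}}\dim\mathcal H^{\ell,\ell'}\le C\tau^{-n}.
\end{equation}
Moreover,
\begin{equation}\label{heat}
\|P_\tau\|_{L^1\to L^2}=\|P_\tau\|_{L^2\to L^\infty}\le C\tau^{-Q/4},\qquad
\|[P_\tau,g]\|_{L^2\to L^2}\le C\tau^{1/2}\|\nabla g\|_\infty .
\end{equation}
The first bound follows by summing \eqref{trace} in $m$, since $\lambda_{\ell,\ell'}\ge n|m|$. The second follows from Duhamel's formula and $|\langle[\cL,g]v,w\rangle|\le\|\nabla g\|_\infty(\|\nabla v\|\|w\|+\|v\|\|\nabla w\|)$.

\subsection{\it Hopf fibres}
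Given a fibre $\Gamma=\{e^{i\theta}a\}$, choose unitary coordinates with $a=(1,0,\dots,0)$ and set $\delta_\Gamma=(1-|z_1|^2)^{1/2}$. This defines a distance on the space $\mathbf{CP}^n$ of fibres. Let $D_\Gamma=z_1\partial_{z_1}-\bar z_1\partial_{\bar z_1}$ and
\[
\Box_\Gamma=\cL-nD_\Gamma .
\]
Since $|D_\Gamma|\le\ell+\ell'$ on $\mathcal H^{\ell,\ell'}$, we have $0\le\Box_\Gamma\le2\cL$. Functions of $z_1$ alone are called \emph{zonal}. On them $\Box_\Gamma=\Box$. We write $\cZ_m$ for the zonal functions of frequency $m$. A direct computation gives
\begin{equation}\label{horizontal}
D_\Gamma-|z_1|^2D=\sum_{j\ge2}\big(\bar z_1\bar z_j\overline M_{1j}-z_1z_jM_{1j}\big).
\end{equation}

The next lemma says that $\Box_\Gamma$ controls high frequencies away from $\Gamma$.

\begin{lemma}\label{far}
For $w\in W^1$ and $0<d,\tau<1/2$,
\[
\|w\|_{L^2(\delta_\Gamma\ge d)}\le\|P_\tau w\|+Cd^{-2}\tau^{1/2}\big(\langle\Box_\Gamma w,w\rangle+\|w\|^2\big)^{1/2}.
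\]
\end{lemma}

\begin{proof}
From \eqref{horizontal} and $nD=\sum(M_{jk}^*M_{jk}-\overline M_{jk}^{\,*}\overline M_{jk})$ we get
\[
\langle\Box_\Gamma v,v\rangle\ge\int\delta_\Gamma^2|\nabla v|^2-C\|\nabla v\|\|v\|.
\]
Take real functions with $\psi_1^2+\psi_2^2=1$ and $|\nabla\psi_j|\le C/d$, such that $\psi_1=1$ for $\delta_\Gamma\ge d$ and $\psi_1=0$ for $\delta_\Gamma\le d/2$. Then
\[
\sum_j\langle\Box_\Gamma\psi_jw,\psi_jw\rangle\le\langle\Box_\Gamma w,w\rangle+Cd^{-2}\|w\|^2 .
\]
As $\Box_\Gamma\ge0$, these two inequalities give $\|\nabla(\psi_1w)\|^2\le Cd^{-4}(\langle\Box_\Gamma w,w\rangle+\|w\|^2)$. Now write $\psi_1w=\psi_1P_\tau w+[P_\tau,\psi_1]w+(I-P_\tau)\psi_1w$ and use \eqref{heat}.
\end{proof}

\begin{lemma}\label{single}
Let $N\ge1$, and let $v$ have frequency $m$, $|m|\le C_0N$, with $v$ and $\Box v$ bounded.
\begin{itemize}
\item[(i)] $\|v\|_\infty\le C(N^{n/2}\|v\|+N^{-1}\|\Box v\|_\infty)$.
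\item[(ii)] If $v$ is zonal and $|m|\ge N^{2/3}$, then
\[
\|e^{N^{1/3}\delta_\Gamma}v\|\le C\|v\|+N^{-2/3}\|e^{N^{1/3}\delta_\Gamma}\Box v\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $v=P_\tau v+\int_0^\tau P_s(\Box v+nmv)\,ds$ with $\tau=(2nC_0N)^{-1}$, and apply \eqref{trace} to the first term.

Part (ii) is an Agmon estimate. Let $V=e^{N^{1/3}\delta_\Gamma}v\in\cZ_m$. By \eqref{horizontal}, $m^2\delta_\Gamma^2|V|^2\le2|\nabla V|^2$. Integrating by parts,
\[
\tfrac12m^2\|\delta_\Gamma V\|^2\le\|\nabla V\|^2\le\|e^{N^{1/3}\delta_\Gamma}\Box v\|\|V\|+C|m|\|V\|^2 .
\]
On the set where $\frac12m^2\delta_\Gamma^2<(C+1)|m|$ the weight is bounded. Hence $|m|\|V\|^2\le\|e^{N^{1/3}\delta_\Gamma}\Box v\|\|V\|+C'|m|\|v\|^2$, which gives (ii).
\end{proof}

\subsection{\it The nonlinearity}
Replacing $u$ by $e^{it}u(t,e^{int}z)$, and likewise $f$, we turn \eqref{nls} into
\begin{equation}\label{eq}
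\cR(u):=i\partial_tu-\Box u-F(u)=f,
\end{equation}
where $F(u)=\mathsf f(|u|)u$ and $\mathsf f(s)=(1+s^2)^{(p-1)/2}-1$. As a map of $\mathbf R^2$, $F$ is the gradient of a convex function $G$ with $G(0)=0$. We write $F',F''$ for its real differentials, so that $F'(u)w=F_uw+F_{\bar u}\bar w$. Since $p<2$, all derivatives of $F$ of order at least two are bounded. Also $|F'(u)|\le C\min(|u|^2,|u|^{p-1})$ and $|F''(u)|\le C|u|$. From $|\mathsf f(s)-\mathsf f(s')|\le s^{p-2}|s-s'|$ we obtain
\begin{equation}\label{gronwall}
\big|\Im\big(\bar w\,(F(V+w)-F(V))\big)\big|\le|V|^{p-1}|w|^2 .
\end{equation}

A \emph{truncation} of $F$ at height $M$ is obtained by multiplying $\mathsf f'$ by a standard cut-off equal to $1$ on $[0,M]$ and to $0$ beyond $2M$. It is globally Lipschitz, has a convex potential and satisfies \eqref{gronwall}. Its second derivatives are bounded independently of $M$. For smooth data and forces, the truncated equation has a global solution in $C_tW^2\cap C^1_tL^2$, and this regularity justifies the computations below.

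\subsection{\it Scales and beams}
Fix $\varepsilon=1/100$ and set
\begin{gather*}
L_k=2^{2^k},\qquad N_k=\lfloor e^{L_k}\rfloor,\qquad\Omega_k=A_k^{p-1}=L_k^5,\qquad\sigma_k=\|z_1^{N_k}\|\sim\sqrt{n!}\,N_k^{-n/2},\\
d_k=N_k^{-1/4},\qquad\eta_k=N_k^{-\varepsilon},\qquad\Lambda_k=N_{k-2}.
\end{gather*}
Thus $L_{k+1}=L_k^2$. For fixed $C$ we have $N_k^C=N_{k+1}^{o(1)}$ and $L_k^C=\Lambda_k^{o(1)}$. All statements are for $k\ge k_0$, where $k_0$ is large and is chosen last. We often drop the index $k$, and we write $X\la Y$ for $X\le L_k^CY$.

Choose fibres $\Gamma_k$ such that $\Gamma_{k+1}$ is at distance $d_k$ from $\Gamma_k$. Let $\chi_0$ be a cut-off equal to $1$ on $[0,1/8]$ and to $0$ beyond $1/4$, and put
\[
\chi_k=\chi_0(\delta_{\Gamma_k}/d_k),\qquad\tilde\chi_k=\chi_0(\delta_{\Gamma_k}/d_{k-1}).
\]
The functions $\chi_{k_0},\dots,\chi_k,\tilde\chi_{k+1}$ have disjoint supports.

A \emph{beam} at level $k$ is a function $v\in\cZ_m$, relative to $\Gamma_k$, with $N^{2/3}\le|m|\le CN$ and
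\[
\|e^{N^{1/3}\delta_\Gamma}v\|\la\sigma,\qquad\|v\|_{C^r}\la N^r\quad\text{for each }r\ge0 .
\]
By interpolation, $(1-\chi)v$ is then \emph{negligible}, that is, $O(e^{-N^{1/13}})$ in every $C^r$. This is smaller than any power of $N_{k+1}$.

\begin{remark}\label{upgrade}
Let $v_1,v_2$ have frequencies $O(N)$ and norms $\la\sigma$. Suppose that
\[
\Box v_1=a_1v_1+b_1\bar v_2+g_1,\qquad\Box v_2=a_2v_2+b_2\bar v_1+g_2,
\]
where the coefficients are $O(N^{r+1/2})$ in each $C^r$. If $\|g_j\|_\infty\la1$, then $\|v_j\|_\infty\la1$ by Lemma \ref{single}(i). If moreover the $v_j$ are zonal with frequencies of modulus at least $N^{2/3}$, and the $g_j$ are beams, then the $v_j$ are beams. The weighted bound is Lemma \ref{single}(ii). The $C^r$ bounds follow from interior elliptic estimates on balls of radius $1/N$, applied to $\Delta v=(m^2+2nm)v+2\Box v$.
\end{remark}

\section{The unstable standing waves}\label{beams}

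Let $e_m=z_1^m/\|z_1^m\|$. For $m\ge0$, the kernel of $\Box$ on $\cZ_m$ is spanned by $e_m$, and the other eigenvalues exceed $2m$.

\begin{lemma}\label{wave}
There are a beam $\Phi\in\cZ_N$ and a real $\omega=O(\Omega)$ such that $\Box\Phi+F(\Phi)=\omega\Phi$ and
\[
\|\Phi-Az_1^N\|_\infty+\sigma^{-1}\|\Phi-Az_1^N\|\la N^{-1}.
\]
\end{lemma}

\begin{proof}
Put $\Phi=Az_1^N+\rho$ with $\rho\in\cZ_N$, $\rho\perp e_N$, and set $\omega=\langle F(\Phi),z_1^N\rangle/(A\sigma^2)$. The equation becomes $\rho=\Box^{-1}(I-\Pi)(\omega\Phi-F(\Phi))$. Consider the unit ball for the norm $\|\cdot\|_\infty+\sigma^{-1}\|\cdot\|$. By the spectral gap and Lemma \ref{single}(i), the right-hand side has size and Lipschitz constant $\la N^{-1}$ on this ball, so it has a fixed point. Pairing the equation with $\Phi$ shows that $\omega$ is real. The beam estimates follow as in Remark \ref{upgrade}.
\end{proof}

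The linearization of \eqref{eq} at $e^{-i\omega t}\Phi$, after removing the phase, is $i\partial_tw=\bH w$, where
\[
\bH w=(\Box-\omega)w+\mathsf aw+\mathsf b\bar w,\qquad\mathsf a=F_u(\Phi)\in\cZ_0,\quad\mathsf b=F_{\bar u}(\Phi)\in\cZ_{2N}.
\]
It couples the frequencies $N+\kappa$ and $N-\kappa$. For $0\le\kappa\le N$, its compression to the coordinates $(\langle w,e_{N+\kappa}\rangle,\overline{\langle w,e_{N-\kappa}\rangle})$ is
\[
M_\kappa=\begin{pmatrix}a_+&b\\-\bar b&-a_-\end{pmatrix},\qquad a_\pm=\int\mathsf a|e_{N\pm\kappa}|^2-\omega,\quad b=\int\mathsf b\,\overline{e_{N+\kappa}e_{N-\kappa}} .
\]
We have $F_u=\frac{p+1}2|u|^{p-1}+O(1)$, $F_{\bar u}=\frac{p-1}2|u|^{p-3}u^2+O(1)$ and $\int|z_1|^{2s}=\prod_{j=1}^nj/(s+j)$. Put $y_0=2/(p+1)$ and $x=\kappa/N$. Then $\omega/\Omega\to y_0^n$ and, uniformly in $\kappa$,
\begin{equation}\label{entries}
\frac{a_\pm}\Omega=y_0^{n-1}\Big[\Big(\frac{1\pm x}{1\pm xy_0}\Big)^n-y_0\Big]+o(1),\qquad
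\frac b\Omega=y_0^{n-1}(1-y_0)(1-x^2)^{\frac n2}+o(1).
\end{equation}
Define
\begin{gather*}
\Theta_x(y)=\frac12\sum_\pm\Big(\frac{1\pm x}{1\pm xy}\Big)^n,\\
\Upsilon(x)=y_0^{n-1}\big((1-y_0)^2(1-x^2)^n-(\Theta_x(y_0)-y_0)^2\big)_+^{1/2}.
\end{gather*}
The eigenvalues of $-iM_\kappa$ have real parts $\pm\Omega(\Upsilon(x)+o(1))$. The function $\Upsilon$ is continuous and vanishes at $0$ and $1$. Moreover
\[
(1-y_0)(1-x^2)^{n/2}-(\Theta_x(y_0)-y_0)=\tfrac n2(1-y_0)\big((n+1)y_0-n\big)x^2+O(x^4),
\]
and $(n+1)y_0>n$ is exactly the condition $p<1+2/n$. Hence $\Upsilon$ has a positive maximum $\Upsilon_*=\Upsilon(x_*)$, with $0<x_*<1$. We set
\[
\gamma_0=\Upsilon_*\Omega/20,\qquad\cK=\{\kappa:\Upsilon(\kappa/N)\ge\Upsilon_*/20\},\qquad\kappa_*=\lfloor x_*N+N^{3/4}\rfloor .
\]
The shift by $N^{3/4}$ ensures that $|N+j\kappa_*|\ge N^{2/3}$ for each fixed integer $j$ and large $k$.

Let $\kappa\in\cK$, so that $cN\le\kappa\le(1-c)N$. On $\cZ_{N+\kappa}\oplus\overline{\cZ_{N-\kappa}}$ the linearized equation is complex linear. Its generator is an $O(\Omega)$ perturbation of a skew-adjoint operator with a two-dimensional kernel and a spectral gap $cN$. The corresponding Riesz projection therefore moves by $O(\Omega/N)$, while the eigenvalues of $M_\kappa$ are at least $c\Omega$ apart. So the generator has an eigenvalue $\mu_\kappa=O(\Omega)$ with
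\[
\Re\mu_\kappa=\Omega(\Upsilon(\kappa/N)+o(1)),
\]
whose normalized right and left eigenvectors differ by $O(\Omega/N)$ from those of $M_\kappa$. The left eigenvector gives a functional
\begin{equation}\label{functional}
Y_\kappa(w)=\langle w,v^*_{\kappa,+}\rangle+\overline{\langle w,v^*_{\kappa,-}\rangle},\qquad Y_\kappa(-i\bH w)=\mu_\kappa Y_\kappa(w).
\end{equation}
The right eigenvector gives solutions $Zv_{\kappa,+}+\bar Zv_{\kappa,-}$, where $\dot Z=\mu_\kappa Z$. We normalize so that $\|v_{\kappa,+}\|=\sigma$ and $Y_\kappa$ takes the value $Z$ on this solution. By Remark \ref{upgrade}, $v_{\kappa,\pm}$ and $\sigma^2v^*_{\kappa,\pm}$ are beams in $\cZ_{N\pm\kappa}$.

We write $Y=\max_{\kappa\in\cK}|Y_\kappa|$. For $\kappa=\kappa_*$ we write simply $\mu,v_\pm,v_\pm^*$, and $\gamma=\Re\mu=(20+o(1))\gamma_0$.

\begin{proposition}\label{linear}
For $t\ge0$ the following hold.
\begin{itemize}
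\item[(i)] $\|e^{-it\bH}\|\le Ce^{22\gamma_0t}$.
\item[(ii)] If $i\partial_tw=\bH w+\mathbb B(t)w+g$, where $\mathbb B(t)$ is real linear with norm $o(\Omega)$, then
\[
\|w(t)\|\le Ce^{3\gamma_0t}\|w(0)\|+C\sup_{0\le s\le t}e^{3\gamma_0(t-s)}\big(\|g(s)\|+\mathbf 1_{\{\Omega s\ge1\}}Y(w(s))\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Pi^\perp=I-\Pi$ and
\[
\bH_0w=(\Box-\omega)w+\Pi\mathsf a\Pi w+\Pi^\perp\mathsf a\Pi^\perp w+\Pi(\mathsf b\,\overline{\Pi w}).
\]
We claim that, for each fixed $T$,
\begin{equation}\label{average}
\sup_{0\le t\le T/\Omega}\|e^{-it\bH}-e^{-it\bH_0}\|\to0\qquad(k\to\infty).
\end{equation}
Conjugate by $e^{it\Box}$ and integrate by parts once in Duhamel's formula. Since $\bH-\Box$ and $\bH_0-\Box$ are $O(\Omega)$, it suffices to show that $\int_0^te^{is\Box}(\bH-\bH_0)e^{-is\Box}ds\to0$ in norm, uniformly for $t\le1$.

Every term of $\bH-\bH_0$ has $\Pi^\perp$ on at least one side. Split $\Pi^\perp=\Pi_1+\Pi_2$, where $\Pi_1$ corresponds to $0<\Box\le N^{1/2}$. On the range of $\Pi_1$ we have $\cL\le CN^{1/2}$, so $\|\Pi_1\|_{L^2\to L^\infty}\le CN^{(n+1)/4}$. As $\|\mathsf a\|+\|\mathsf b\|\la N^{-n/2}$, the terms containing $\Pi_1$ have norm $\la N^{-1/4}$. For $\Pi_2\mathsf a\Pi$ and its adjoint, the time integral is $O(\Omega N^{-1/2})$. For an antilinear term $\mathbb V$ containing $\Pi_2$, put $\mathbb X=\int_0^\infty e^{-s\Box}\mathbb Ve^{-s\Box}ds$. Then $\|\mathbb X\|\le C\Omega N^{-1/2}$ and
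\[
\partial_s\big(e^{is\Box}\mathbb Xe^{-is\Box}\big)=ie^{is\Box}(\Box\mathbb X+\mathbb X\Box)e^{-is\Box}=ie^{is\Box}\mathbb Ve^{-is\Box}.
\]
This proves \eqref{average}.

The term $\Pi(\mathsf b\,\overline{\Pi w})$ only involves $e_0,\dots,e_{2N}$. Thus $e^{-it\bH_0}$ is unitary on the orthogonal complement of these functions, and it acts on their span by the matrices $e^{-itM_\kappa}$. Let $t=T/\Omega$. These matrices have norm at most $C(1+T)e^{(\Upsilon(\kappa/N)+o(1))T}$. For $T$ large, \eqref{average} gives $\|e^{-it\bH}\|\le e^{22\gamma_0t}$, and (i) follows by iteration.

For $\kappa\notin\cK$ the matrix has norm at most $\frac14e^{2\gamma_0t}$, if $T$ is large. For $\kappa\in\cK$ one eigencomponent decays. The other has size at most $C\sigma|Y_\kappa(w)|+o(1)\|w_\kappa\|$, where $w_\kappa$ is the part of $w$ with frequencies $N\pm\kappa$. Summing the squares, and using $N^{1/2}\sigma\le1$, we get
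\[
\|e^{-it\bH}w\|\le\tfrac12e^{2\gamma_0t}\|w\|+C_TY(w).
\]
Over one step of length $T/\Omega$, the term $\mathbb B$ adds $o(1)\|w\|$ and the term $g$ adds at most $C_T\sup\|g\|$. We use the trivial bound on the first step and iterate this inequality on the following ones. This gives (ii).
\end{proof}

Next we follow the instability into the weakly nonlinear regime. Fix a large integer $J$, to be chosen in Section \ref{mainest}. In bounds of the form $N^C$, the exponent will never depend on $J$.

\begin{lemma}\label{expansion}
There is a polynomial $v[Z]=\sum_{1\le j+l\le J}v_{jl}Z^j\bar Z^l$, whose coefficients are beams in $\cZ_{N+(j-l)\kappa_*}$ with $v_{10}=v_+$ and $v_{01}=v_-$, with the following property. If $\dot Z=\mu Z$ and $|Z|\le\eta$, then $X=\Phi+v[Z]$ satisfies
\[
\|\cR(e^{-i\omega t}X)\|_{C^2}\le N^3|Z|^J .
\]
\end{lemma}

\begin{proof}
Expand $F$ at $\Phi$ and equate the coefficients of $Z^j\bar Z^l$. For $j+l\ge2$ we get a resolvent equation for $(v_{jl},\bar v_{lj})$, at the point $j\mu+l\bar\mu$, for the complexification of $-i\bH$. Its source is a beam built from coefficients of lower degree. The real part of this point is at least $2\gamma$, so Proposition \ref{linear}(i) gives a solution of norm $\la\sigma$. It is a beam by Remark \ref{upgrade}. Taylor's formula bounds the error.
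\end{proof}

The following lemma says that the instability changes the mean potential exerted by the wave on a weak, slowly varying field.

\begin{lemma}\label{output}
Let $\mathfrak c$ be the coefficient of $|Z|^2$ in the Taylor expansion of $\int F_u(\Phi+v[Z])$. Then $\mathfrak c\ge c\,\sigma^2A^{p-3}$.
\end{lemma}

\begin{proof}
The function $H=F_u$ is real, and
\begin{equation}\label{cformula}
\mathfrak c=\int2\Re\big(H_u(\Phi)v_{11}\big)+H_{u\bar u}(\Phi)\big(|v_+|^2+|v_-|^2\big)+2\Re\big(H_{uu}(\Phi)v_+v_-\big).
\end{equation}
By the spectral gap, at a cost $\la\sigma^2/N$ we may replace $\Phi$, $v_\pm$, $v_{11}$ by their holomorphic parts $Az_1^N$, $c_\pm\sigma e_{N\pm\kappa_*}$, $c_{11}z_1^N$.

For an eigenvector $(c_+,\bar c_-)$ of $M_\kappa$ with non-real eigenvalue, both $|c_+|^2-|c_-|^2$ and $a_+|c_+|^2+a_-|c_-|^2+2\Re(\bar bc_+c_-)$ vanish. Hence $|c_\pm|\to1$. By \eqref{entries}, $(1-x_*^2)^{n/2}\Re(c_+c_-)$ tends to the number $\beta_0$ determined by
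\[
\mathcal C(y_0)=0,\qquad\text{where}\quad\mathcal C(y)=\Theta_{x_*}(y)-y+(1-y)\beta_0 .
\]
Since $\frac d{dt}\|X\|^2=O(|Z|^J)$, the coefficient of $|Z|^2$ in $\|X\|^2$ is zero. This gives $A\Re c_{11}\to-1$.

Use the variable $\rho=-N\log|z_1|^2$. The measure divided by $\sigma^2$ converges to $\rho^{n-1}d\rho/(n-1)!$, and is dominated by a multiple of it. Also $|Az_1^N|=Ae^{-\rho/2}$, and $H\sim\frac{p+1}2|u|^{p-1}$ at infinity, together with its derivatives. Dominated convergence applies to every term of \eqref{cformula} except $H_{u\bar u}|v_-|^2$. Fatou's lemma applies to that term, because, with $\alpha=(p-1)/2$,
\[
H_{u\bar u}=\alpha(1+|u|^2)^{\alpha-3}\big(2+4\alpha|u|^2+\alpha(1+\alpha)|u|^4\big)>0 .
\]
If $x_*\ge\alpha$, its limiting integral is $+\infty$ and we are done. Otherwise
\begin{align*}
\liminf\frac{\mathfrak c}{\sigma^2A^{p-3}}&\ge\frac{p+1}2\Big[-2\alpha^{1-n}+\alpha^2\sum_\pm\Big(\frac{1\pm x_*}{\alpha\pm x_*}\Big)^n+2(\alpha-1)\alpha^{1-n}\beta_0\Big]\\
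&=(p+1)\alpha^{2-n}\,\mathcal C(1/\alpha).
\end{align*}
The function $\mathcal C$ is strictly convex on $[0,1/x_*)$, and it vanishes at $y_0$ and at $1$. Since $y_0<1<1/\alpha$, we have $\mathcal C(1/\alpha)>0$.
\end{proof}

\section{The main estimates}\label{mainest}

Define the nominal size $\zeta_k(t)$ of the $k$-th perturbation, and the times $t_k$ and $s_k$, by
\[
\zeta_k(t)=\sigma_{k+1}^2\eta_{k+1}^8e^{\gamma_kt},\qquad\zeta_k(t_k)=\eta_k,\qquad s_k=t_k-\Lambda_k^{-1/2}.
\]
Here $\gamma_k$ is the rate $\gamma$ at level $k$. Then $t_k$ is comparable to $L_k^{-3}$. In particular $\Omega_kt_k=O(\log N_{k+1})$ and $\Omega_kt_{k+1}\to0$.

Two small fields couple level $k+1$ to level $k$ near time $t_{k+1}$. The \emph{probe} $\pi_{k+1}$ covers the finer wave, and the \emph{gate} $\phi_k$ sits on the coarser one:
\begin{align*}
\pi_k&=\eta_k^3e^{\Lambda_k(t-t_k)}e^{-i\omega_kt}\vartheta_k(t)\tilde\chi_k,\\
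\phi_k&=\alpha_ke^{-i\omega_kt}\theta_k(t)\chi_kF''(\Phi_k)[c_k,\psi_k^*],\qquad\psi_k^*=i(v_+^*+v_-^*).
\end{align*}
The cut-off $\vartheta_k$ equals $1$ on $[t_k-\frac12\Lambda_k^{-1/2},t_k]$, is supported in $(s_k,t_k+\Lambda_k^{-1})$, and satisfies $|\vartheta_k^{(r)}|\le C_r\Lambda_k^r$. We take $\theta_k(t)=\theta(\Lambda_{k+1}^2(t_{k+1}-t))$, where $\theta\ge0$ is a fixed bump function supported in $(0,1)$. We also need a correcting force
\[
f_k^c=ie^{-i\omega_kt}\theta_k(t)\chi_k\big(c_k'v_++\bar c_k'v_-\big).
\]
The constants will be chosen in Step 5, independently of any solution, and will satisfy
\begin{equation}\label{constants}
|c_k|=1,\qquad\alpha_k=\eta_{k+1}^3N_{k+1}^{o(1)},\qquad|c_k'|\le\sigma_{k+1}^2\eta_{k+1}^6N_{k+1}^{o(1)} .
\end{equation}
The datum and the force are
\begin{equation}\label{data}
u_0=\sum_{k\ge k_0}\chi_k\Phi_k,\qquad f=\sum_{k\ge k_0}\Big(\cR\big(e^{-i\omega_kt}\chi_k\Phi_k+\phi_k\big)+\cR(\pi_{k+1})+f_k^c\Big).
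\end{equation}
The residual $\cR(e^{-i\omega_kt}\chi_k\Phi_k)$ is negligible. A space or time derivative of the remaining terms costs at most $N_k^C=N_{k+1}^{o(1)}$. So the $k$-th term of $f$ is $O(N_{k+1}^{-2\varepsilon})$ in every $C^r$, and $f$ is smooth. Set
\[
U_k=\sum_{j=k_0}^ke^{-i\omega_jt}\chi_j\Phi_j+\phi_k+\pi_{k+1}.
\]
By the disjointness of supports,
\begin{equation}\label{force}
\|f-\cR(U_k)-f_k^c\|_{C^2}\le N_{k+1}^{-10n}\qquad\text{for }0\le t\le s_k .
\end{equation}

We call $u$ \emph{admissible at level $k$} if it solves \eqref{eq} on $[0,s_k]$, with $F$ truncated at a height at least $2A_{k+1}$ and with $f$ replaced by $f+e$, where
\[
\|u(0)-u_0\|_{W^1}+\sup_t\|e(t)\|_{C^2}\le N_{k+1}^{-10n}.
\]
We require $u$ to be continuous in $W^2$ and piecewise $C^1$ in $L^2$. We keep the letters $F,G$ for the truncated functions; all our approximate solutions take values where the truncation is inactive.

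Let $Z_k$ solve $\dot Z_k=\mu Z_k$, with $|Z_k|\le\zeta_k$, and put
\[
V_k=U_k+e^{-i\omega_kt}\chi_kv[Z_k].
\]
We consider the following two properties of $u$:
\begin{align}
&\max_{\kappa\in\cK}\big|Y_\kappa\big(e^{i\omega_kt}(u-U_k)\big)-\mathbf 1_{\{\kappa=\kappa_*\}}Z_k\big|\le\eta_{k+1}^{1/2}\zeta_k\quad\text{at }t=t_{k+1},\tag{$\mathrm S_k$}\\
&\|u(s_k)-V_k(s_k)\|\le N_k^{-10n}.\tag{$\mathrm A_k$}
\end{align}
The first says that level $k$ has been seeded, and the second that the seed has been amplified.

\begin{proposition}\label{amplify}
If $J$ is large enough and $u$ is admissible at level $k$, then $(\mathrm S_k)$ implies $(\mathrm A_k)$.
\end{proposition}

\begin{proposition}\label{transfer}
One can choose the constants \eqref{constants}, and unit complex numbers $\varsigma_k$, so that the following holds. Let $u$ be admissible at level $k-1$ and satisfy $(\mathrm A_k)$, with $|Z_k|=\xi\zeta_k$ and $0\le\xi\le1$. Then $u$ satisfies $(\mathrm S_{k-1})$, with $Z_{k-1}(t_k)=\xi^2\varsigma_{k-1}\zeta_{k-1}(t_k)$.
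\end{proposition}

The proofs take five steps. In Step 1 we show that the finer waves stay away from the coarser ones, whatever their evolution. In Step 2 we control the unstable coordinates and prove Proposition \ref{amplify}. Step 3 computes the response of a wave to its probe, and Step 4 the low frequency field that it emits. In Step 5 the gate turns this field into a seed, which proves Proposition \ref{transfer}.

\medskip\noindent{\bf Step 1.}
In Steps 1 and 2 the subscript $+$ stands for $k+1$. Let $w=u-V$, so that
\begin{equation}\label{weq}
i\partial_tw=\Box w+F'(V)w+\cN+g,\qquad\cN=F(V+w)-F(V)-F'(V)w,
\end{equation}
where $|\cN|\le C|w|^2$ and $g=f+e-\cR(V)$. By \eqref{force} and Lemma \ref{expansion},
\begin{equation}\label{residual}
\|g(t)\|_{C^2}\le N^C\big(\sigma_+^2\mathbf 1_{\{t\le t_+\}}+\zeta(t)^J+N_+^{-10n}\big).
\end{equation}
The first term accounts for $f^c$ and for the interaction of the gate with $v[Z]$. Define
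\[
R^2=\|w\|^2+\langle\Box_{\Gamma_+}w,w\rangle+2\int\big(G(V+w)-G(V)-\Re(F(V)\bar w)\big).
\]
All three terms are nonnegative. We have $w(0)=\chi_+\Phi_++O(N^C\sigma_+^2)$ in $W^1$, and $\Box_{\Gamma_+}=\Box$ on $\chi_+\Phi_+$. Hence $R(0)\le N\sigma_+$.

Let $\|w\|_*$ be the $L^2$ norm over $\{\delta_{\Gamma_+}\ge d/2\}$. This set contains the supports of all the $\chi_j$, $j\le k$, and outside it $V=\pi_+$. The real vector field $\tilde\partial_t=\partial_t-in(D-D_{\Gamma_+})$ preserves the measure and commutes with $\Box_{\Gamma_+}$, and $i\partial_t-\Box=i\tilde\partial_t-\Box_{\Gamma_+}$. Therefore
\[
\frac d{dt}\big(R^2-\|w\|^2\big)=2(\cN,\tilde\partial_tV)+2\big(\Box_{\Gamma_+}w+F(V+w)-F(V),-ig\big).
\]
We use \eqref{gronwall} for $\|w\|^2$, and note that $|\pi_+|+|\tilde\partial_t\pi_+|\le1$. As long as $R\le1$, we obtain
\begin{equation}\label{Rdot}
\frac d{dt}R^2\le CR^2+N^C\big(\|w\|_*^2+\|g\|_{C^2}R\big).
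\end{equation}

Let $C_1\ll C_2$ be large constants and set
\[
\bar Y=\eta_+^{1/4}\zeta+\zeta^{J-1},\qquad\bar R=N^{C_1}\big(\sigma_+e^{4\gamma_0t}+\bar Y\big).
\]
Since $4\gamma_0/\gamma\to1/5$, we have $\sigma_+e^{4\gamma_0t}\le N_+^{-1/2}$ for $t\le t_k$. Define $t^\flat$ by $\zeta(t^\flat)=N^{-C_2}$. We shall prove by continuity that
\begin{equation}\label{boot}
R\le\bar R\ \text{ on }[0,t^\flat],\qquad Y(e^{i\omega t}w)\le\bar Y\ \text{ on }[t_+,t^\flat].
\end{equation}

Assume these bounds up to some time $t$, and let $\tau=\bar R(t)^{1/Q}\ge N_+^{-1/4}$. The function $e^{i\omega s}P_\tau w(s)$ satisfies the equation of Proposition \ref{linear}(ii). The perturbation is $\mathbb B=F'(e^{i\omega s}V)-F'(\Phi)$, whose norm is $O(\Omega_{k-1})=o(\Omega)$. By \eqref{heat}, the source has norm at most
\[
N^C\big(\tau^{1/2}R+\tau^{-Q/4}R^2+\|g\|\big).
\]
Since $\chi_+\Phi_+$ has frequency $N_+$, we have $\|P_\tau w(0)\|\le N^C\sigma_+^2$. Applying $P_\tau$ changes $Y$ by at most $N^C\tau R$. Finally, $\Omega s\ge1$ implies $s\ge t_+$, and both $\bar R$ and $\bar Y$ grow at least at the rate $4\gamma_0$. Proposition \ref{linear}(ii) and Lemma \ref{far} now give
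\begin{equation}\label{local}
\|w(t)\|_*\le N^C\big(\bar R(t)^{1+\frac1{2Q}}+\bar Y(t)\big),
\end{equation}
with $C$ independent of $C_1$ and $C_2$. Insert \eqref{local} and \eqref{residual} in \eqref{Rdot}. If first $C_1$ and then $C_2$ are chosen large, we get $R\le\bar R/2$.

\medskip\noindent{\bf Step 2.}
Write $y_\kappa=Y_\kappa(e^{i\omega t}w)$. By $(\mathrm S_k)$, $|y_\kappa(t_+)|\le2\eta_+^{1/2}\zeta(t_+)$. For $t\ge t_+$ the gate vanishes. Moreover $v^*_{\kappa,\pm}$ is negligible outside the support of $\chi$. So \eqref{functional} and \eqref{weq} give
\[
|\dot y_\kappa-\mu_\kappa y_\kappa|\le N^C\big(\zeta\|w\|_*+\|w\|_*^2+\zeta^J+N_+^{-10n}\big).
\]
The gain in \eqref{local} is decisive here. Since $\sigma_+^{1/Q}\le CN_+^{-1/6}\le\eta_+^9$, we have
\[
\big(\sigma_+e^{4\gamma_0t}\big)^{2+1/Q}\le\sigma_+^2\eta_+^9e^{9\gamma_0t}\le\eta_+\zeta(t).
\]
Hence $|\dot y_\kappa-\mu_\kappa y_\kappa|\le N^{C'}(\eta_+\zeta+\zeta\bar Y)$, where $C'$ depends on $C_1$ but not on $C_2$.

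We have $\Re\mu_\kappa\le\gamma+o(\Omega)$ and $e^{o(\Omega)t_k}=N_+^{o(1)}$, while $\zeta\bar Y$ grows at least at the rate $2\gamma$. Duhamel's formula gives
\[
|y_\kappa|\le N_+^{o(1)}\eta_+^{1/2}\zeta+N^{C'}\zeta\bar Y\le\bar Y/2,
\]
provided $C_2>C'$. This proves \eqref{boot}.

On $[t^\flat,s_k]$ we simply use \eqref{gronwall}, which gives $\frac d{dt}\|w\|\le C\Omega\|w\|+\|g\|$. This interval has length at most $C_2\gamma^{-1}\log N$. Therefore
\[
\|w(s_k)\|\le N^{CC_2}\big(\bar R(t^\flat)+N^{C-\varepsilon J}\big)\le N^{-10n}
\]
for $J$ large. We fix such a $J$. Proposition \ref{amplify} is proved.

\medskip\noindent{\bf Step 3.}
In Steps 3--5 the subscript $-$ stands for $k-1$, and $t\in[s_k,t_k]$. We write $a\preceq b$ for $a\le N^{o(1)}b$; this absorbs any fixed power of $N_-$, $\Lambda$ or $L$. Let
\[
X=\Phi+v[Z],\qquad B(t)=\eta^3e^{\Lambda(t-t_k)}.
\]
Where $\vartheta\ne1$, $B$ is smaller than any power of $N$, so we may ignore this cut-off.

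Let $T_j$ be the part of degree $j$ in the Taylor expansion of $F'(X)$ in $(Z,\bar Z)$. For $j=0,1,2$ we solve successively
\[
i\partial_t\rho_j=(\Box-\omega)\rho_j+\cS_j,\qquad\cS_j=T_jB+\sum_{l=0}^jT_l\rho_{j-l}.
\]
We seek $\rho_j$ as $B$ times a homogeneous polynomial of degree $j$ in $(Z,\bar Z)$. For the coefficients these are resolvent equations at distance at least $\Lambda\gg\Omega$ from the spectrum of $\Box$, and a Neumann series solves them. The coefficient of $Z^l\bar Z^{l'}$ lies in $\cZ_{(l-l')\kappa_*}\oplus\cZ_{2N+(l-l')\kappa_*}$. Using Remark \ref{upgrade}, we get
\begin{equation}\label{rho}
\|\rho_j\|\la\Lambda^{-1}\sigma B|Z|^j,\qquad\|\rho_j\|_\infty\la B|Z|^j,\qquad\|\cS_j\|_{L^1}\la\sigma^2B|Z|^j .
\end{equation}
Let $\rho=\rho_0+\rho_1+\rho_2$ and $\cS=\cS_0+\cS_1+\cS_2$. The equations give $\langle\Box\rho,\rho\rangle\preceq\sigma^2\eta^6$ and, by \eqref{heat}, $\|P_\tau\rho\|\preceq\tau^{-Q/4}\sigma^2\eta^3$. Lemma \ref{far} with $\tau=\sigma^{1/Q}$ yields
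\begin{equation}\label{rhofar}
\|\rho\|_{L^2(\delta_\Gamma\ge d_-/2)}\preceq\sigma^{1+\frac1{2Q}}\eta^3\le\sigma\eta^6 .
\end{equation}

Now let $w=u-U_-$ and $\cN(w)=F(U_-+w)-F(U_-)-F'(U_-)w$. By \eqref{force},
\begin{equation}\label{weq2}
i\partial_tw=\Box w+F'(U_-)w+\cN(w)+f_-^c+O(N^{-10n}).
\end{equation}
We compare $w$ with $w^a=e^{-i\omega t}(\chi X+\rho)$. Where $\tilde\chi=1$ we have $U_-=e^{-i\omega t}B$. Since $F$ vanishes to third order at $0$, Taylor's formula gives
\[
F(X+B+\rho)-F(B)-F'(B)(X+\rho)=F(X)+F'(X)(B+\rho)+O\big(B^2|X|^2+|\rho|^2\big).
\]
Elsewhere $X$ is negligible and $\cN(w^a)=O(|\rho|^2)$. Let $\mathcal B$ be the sum of the moduli of $\Phi$, of the $v_{jl}$ and of the coefficients of the $\rho_j$. Then $\|\mathcal B\|\la\sigma$, $\|\mathcal B\|_\infty\la1$ and
\begin{equation}\label{pointwise}
\big|\cN(w^a)-e^{-i\omega t}(F(X)+\cS)\big|\la\eta^6\mathcal B^2+N^{-10n}.
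\end{equation}
By \eqref{rhofar} and $|F'(\pi)|\le C\eta^6$, we also have $\|F'(U_-)w^a\|\preceq\sigma\eta^6$. So $w^a$ solves \eqref{weq2} up to an error $\preceq\sigma\eta^6$ in $L^2$. From $(\mathrm A_k)$ and \eqref{gronwall} we conclude that
\begin{equation}\label{wapprox}
\|w-w^a\|+\|w\|_{L^2(\delta_\Gamma\ge d_-/2)}\preceq\sigma\eta^6 .
\end{equation}

\medskip\noindent{\bf Step 4.}
We have $|\cN(w)-\cN(w^a)|\le C(|w|+|w^a|)|w-w^a|$. Thus \eqref{pointwise} and \eqref{wapprox} give
\[
\|\cN(w)-e^{-i\omega t}(F(X)+\cS)\|_{L^1}\preceq\sigma^2\eta^6 .
\]
Fix $r=15n$. Then $L^1\subset H^{-r}$, and $\|g\|_{H^{-r}}\le N^{-10n}\|g\|$ if all frequencies of $g$ have modulus at least $N^{2/3}$. Up to $O(N^{-10n})$, this applies to $w(s_k)$ and, by Lemma \ref{expansion}, to $F(X)$. It also applies to all of $\cS$ except its part of frequency zero, which has the form $B(\Sigma_0+|Z|^2\Sigma_2)$. The functions $\Sigma_0,\Sigma_2\in\cZ_0$ are negligible where $\chi\ne1$. Hence
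\begin{equation}\label{source}
\big\|\cN(w)-e^{-i\omega t}B\chi(\Sigma_0+|Z|^2\Sigma_2)\big\|_{H^{-r}}\preceq\sigma^2\eta^6 .
\end{equation}
By \eqref{rho} and Lemma \ref{output},
\begin{equation}\label{mean}
\|\Sigma_j\|_{L^1}\la\sigma^2,\qquad\Big|\int\chi\Sigma_2\Big|\ge\mathfrak c-L^C\Lambda^{-1}\sigma^2\ge L^{-C}\sigma^2 .
\end{equation}

From now on we multiply all functions by $e^{i\omega_-t}$, keeping their names. For $j=0,2$ let $h_j$ solve
\[
i\partial_th_j=(\Box-\omega_-)h_j+F'(\chi_-\Phi_-)h_j+e^{i(\omega_--\omega)t}B(t)e^{j\gamma(t-t_k)}\chi\Sigma_j .
\]
The source is a multiple of $e^{\nu t}$, with $\Re\nu\ge\Lambda$ and $|\nu|\le2\Lambda$. We take the solution $e^{\nu t}h'+e^{\bar\nu t}h''$ given by a Neumann series. Here $h'$ has frequency $0$ and $h''$ has frequency $2N_-$.

The functions $h_j$ do not reach the levels below $k-1$, by the following Combes--Thomas argument. If $|\Im z|\ge\Lambda$ and $|z|\le3\Lambda$, then $|\langle(\Box-z)v,v\rangle|\ge c\langle(\Box+\Lambda)v,v\rangle$. Conjugating $\Box=2\sum\overline M_{jk}^{\,*}\overline M_{jk}$ by the weight $\exp(c'\Lambda^{1/2}\delta_\Gamma)$ changes its form by at most $Cc'\langle(\Box+\Lambda)v,v\rangle$. For small $c'$, the resolvent is therefore $O(1/\Lambda)$ on the weighted space as well. The weight is bounded on the support of $\chi$. On the supports of the $\chi_l$, $l\le k-2$, it exceeds $\exp(cN_{k-2}^{1/4})$. So the $L^2$ norm of $h_j$ there is smaller than any power of $N$.

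On $[s_k,t_k]$, the linear flows with potentials $F'(U_-)$ and $F'(\chi_-\Phi_-)$ have norm $\preceq1$ on $H^{\pm r}$. Indeed, they satisfy $\frac d{dt}\|v\|_{H^l}\le C\Omega\|v\|_{H^l}+N^{o(1)}\|v\|_{H^{l-1}}$, without the last term if $l=0$. We conclude by induction and duality. It follows first that $\|h_j\|_{H^{-r}}\preceq\sigma^2\eta^3$. The gate and the probe contribute $\preceq\eta^3$ to $F'(U_-)$ in $C^r$. So \eqref{weq2}, \eqref{source} and \eqref{constants} give
\begin{equation}\label{emitted}
\|w-h_0-\xi^2\eta^2h_2\|_{H^{-r}}\preceq\sigma^2\eta^6,\qquad\|w\|_{H^{-r}}\preceq\sigma^2\eta^3 .
\end{equation}

We also need a lower bound for $h_2$ near $\Gamma_-$. Let $h^0$ be defined like $h_2$, but without the potential. On functions of frequency zero, $\Box$ is a multiple of the Laplace--Beltrami operator of $\mathbf{CP}^n$, which has real dimension $2n\ge4$. At small distance $\delta$, the kernel of $(\Box+1)^{-1}$ is $c_n\delta^{2-2n}+O(\delta^{3-2n})$, with $c_n>0$. The kernels of its higher powers are $O(\delta^{3-2n})$. For $z$ as above,
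\[
(\Box-z)^{-1}=\sum_{l<2n}(1+z)^l(\Box+1)^{-l-1}+(1+z)^{2n}(\Box+1)^{-n}(\Box-z)^{-1}(\Box+1)^{-n}.
\]
The last term maps $L^1$ to $L^\infty$. So the kernel of $(\Box-z)^{-1}$ is $c_n\delta^{2-2n}+O(\Lambda^C\delta^{3-2n})$.

Let $\mathfrak h$ be the value of $h^0(t_k)$ on $\Gamma_-$. Since $\Lambda^Cd_-\le N_-^{-1/5}$, \eqref{mean} gives $|\mathfrak h|=\sigma^2\eta^3N^{o(1)}$, and $|h^0|\le C|\mathfrak h|$ on the support of $\chi_-$. Moreover, for $t_k-\Lambda^{-2}\le t\le t_k$,
\begin{equation}\label{constancy}
|h^0-\mathfrak h|\le C\Lambda^{-1}|\mathfrak h|\ \text{ on }\{\delta_{\Gamma_-}\le N_-^{-3/10}\},\qquad\|h_2-h^0\|\la\Lambda^{-1}\sigma_-|\mathfrak h| .
\end{equation}
The second bound holds because $\|F'(\chi_-\Phi_-)h^0\|\la\sigma_-|\mathfrak h|$.

\medskip\noindent{\bf Step 5.}
In this step $\cK,\kappa_*,Y_\kappa,\mu_\kappa,\psi^*$ refer to level $k-1$. Apply $Y_\kappa$ to \eqref{weq2}. Only the support of $\chi_-$ matters. There $\|\cN(w)\|_{L^1}\preceq\sigma^2\eta^{12}$, by \eqref{wapprox}. Also $F'(U_-)-F'(\Phi_-)$ equals $F''(\Phi_-)[\phi_-,\cdot\,]$ there, up to an error $\preceq\eta^6$ in $C^r$. By \eqref{emitted},
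\begin{equation}\label{seed}
\big|Y_\kappa(w(t_k))-q_{0,\kappa}-\xi^2\eta^2q_{2,\kappa}-q^c_\kappa\big|\preceq\sigma^2\eta^9,
\end{equation}
where
\[
q_{j,\kappa}=\int e^{\mu_\kappa(t_k-t)}Y_\kappa\big(-iF''(\Phi_-)[\phi_-,h_j]\big)dt,\qquad q^c_\kappa=\int e^{\mu_\kappa(t_k-t)}Y_\kappa(-if^c_-)\,dt .
\]

We have
\[
F''[v,v']=F_{uu}vv'+F_{u\bar u}(v\bar v'+\bar vv')+F_{\bar u\bar u}\bar v\bar v' .
\]
At $\Phi_-$ the three coefficients have frequencies $-N_-$, $N_-$ and $3N_-$. So the gate has the four distinct frequencies $\pm\kappa_*$ and $2N_-\pm\kappa_*$. The frequencies of $F''(\Phi_-)[\phi_-,h_j]$ then lie in $N_-\pm\kappa_*+2N_-\mathbf Z$. Consequently $q_{0,\kappa}=q_{2,\kappa}=q^c_\kappa=0$ for $\kappa\ne\kappa_*$.

Choose $c_{k-1}=\mathfrak h/|\mathfrak h|$, and let $\Xi=F''(\Phi_-)[c_{k-1},\psi^*]$. We claim that
\begin{equation}\label{nondeg}
\int\chi_-|\Xi|^2\ge cA_-^{2p-4}\sigma_-^{-2}.
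\end{equation}
Let $\psi_1,\psi_2$ be the components of $\psi^*$ of frequencies $N_-+\kappa_*$ and $N_--\kappa_*$. The components of $\Xi$ of frequencies $\kappa_*$ and $2N_-+\kappa_*$ are
\[
c_{k-1}(F_{uu}\psi_1+F_{u\bar u}\bar\psi_2),\qquad\bar c_{k-1}(F_{u\bar u}\psi_1+F_{\bar u\bar u}\bar\psi_2).
\]
As $|u|\to\infty$, the coefficients are $O(|u|^{p-2})$ and
\[
|F_{uu}F_{\bar u\bar u}-F_{u\bar u}^2|\sim\tfrac14(p-1)^2(p+1)|u|^{2p-4}.
\]
The set $\{|z_1|^{N_-}\ge1/2\}$ is a union of fibres on which $|\Phi_-|\ge A_-/3$. It carries a fixed fraction of $\|\psi_1\|^2\ge c\sigma_-^{-2}$. Orthogonality of distinct frequencies now gives \eqref{nondeg}.

We have $\Re Y_{\kappa_*}(-ig)=(g,\psi^*)$. Also $(F''[\cdot,\cdot],\cdot)$ is symmetric, because $F=\nabla G$. Using \eqref{constancy} and the beam bounds for $\sigma_-^2v_\pm^*$, we obtain
\[
\Re q_{2,\kappa_*}=\alpha_{k-1}|\mathfrak h|\Big(\int\theta_{k-1}\,dt\Big)\Big(\int\chi_-|\Xi|^2+O(L^C\Lambda^{-1}\sigma_-^{-2})\Big).
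\]
By \eqref{nondeg} the first term in the last bracket dominates. With the upper bound for $h_j$ in $H^{-r}$, this gives
\[
|q_{2,\kappa_*}|=\alpha_{k-1}\sigma^2\eta^3N^{o(1)},\qquad|q_{0,\kappa_*}|\preceq\alpha_{k-1}\sigma^2\eta^3 .
\]

These two numbers are linear in $\alpha_{k-1}$ and do not depend on $u$ or $Z$. Recall that $\zeta_{k-1}(t_k)=\sigma^2\eta^8(1+o(1))$. We choose $\alpha_{k-1}>0$ and $\varsigma_{k-1}$ so that
\[
\eta^2q_{2,\kappa_*}=\varsigma_{k-1}\zeta_{k-1}(t_k).
\]
The number $q^c_{\kappa_*}$ is complex linear in $c'_{k-1}$, with coefficient $(1+o(1))\int\theta_{k-1}\,dt$. We choose $c'_{k-1}$ so that $q^c_{\kappa_*}=-q_{0,\kappa_*}$. These choices satisfy \eqref{constants}, and \eqref{seed} then implies $(\mathrm S_{k-1})$. Proposition \ref{transfer} is proved.\qed

\section{Proof of the main theorem}\label{end}

Let $u_0$ and $f$ be given by \eqref{data}. We have seen that $f$ is smooth, and the same bound shows that $f\to0$ in every $C^r$ as $k_0\to\infty$. For $0\le s\le2$, the equation for $\Phi_k$ gives $\|\chi_k\Phi_k\|_{W^s}\la N_k^{(s-n)/2}$. This is summable for $s<2$, and the sum tends to zero as $k_0\to\infty$.

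The fibres $\Gamma_k$ converge to a fibre $\Gamma_\infty$. On the support of $\chi_k$, the distance $\delta_{\Gamma_\infty}$ is comparable to $d_k$. Hence $u_0$ is smooth outside $\Gamma_\infty$, and $|u_0|\le C(\log(2/\delta_{\Gamma_\infty}))^{5/(p-1)}$.

Fix $\xi\in[0,1]$ and let $\xi_k=\xi^{2^{-k}}$, so that $\xi_{k-1}=\xi_k^2$. Let $V_k^\xi$ be the function $V_k$ corresponding to
\[
Z_k(t_{k+1})=\xi_k\varsigma_k\zeta_k(t_{k+1}).
\]
For $K>k_0$ we define $u^K$ as follows. On $[0,s_K]$ it equals $V_K^\xi$. On $[s_K,1]$ it is continued as the solution of \eqref{eq} with $F$ truncated at height $2A_K$.

By the estimate \eqref{residual} for $f-\cR(V_K^\xi)$ and the choice of $J$, the function $u^K$ is admissible at every level $k<K$. It trivially satisfies $(\mathrm A_K)$. Applying Propositions \ref{transfer} and \ref{amplify} alternately, we get
\begin{equation}\label{tower}
\|u^K(s_k)-V_k^\xi(s_k)\|\le N_k^{-10n},\qquad k_0\le k\le K .
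\end{equation}

As $K\to\infty$, the data $u^K(0)$ converge to $u_0$ in $W^1$, and the forces converge to $f$ in $L^\infty_tC^2$. The mass and energy identities for the truncated equations bound $u^K$ in $L^\infty([0,1];W^1)$. The equation then bounds $\partial_tu^K$ in $L^\infty([0,1];W^{-1})$. By compactness, a subsequence converges in $C([0,1];L^{p+1})$ to a function $u^\xi$.

This convergence lets us pass to the limit in the nonlinear term, in the mass and in the potential energy. The kinetic energy is weakly lower semicontinuous. In the original variables, $u^\xi$ is therefore a solution of \eqref{nls} satisfying \eqref{balance}.

The bound \eqref{tower} passes to the limit for every $k$. If $\xi\ne\xi'$, then $|\xi_k-\xi_k'|\ge2^{-k}|\xi-\xi'|$, and so
\[
\|u^\xi(s_k)-u^{\xi'}(s_k)\|\ge c\,2^{-k}|\xi-\xi'|\,\sigma_k\eta_k-2N_k^{-10n}>0
\]
for all large $k$. Since $s_k\to0$, Theorem \ref{main} is proved.\qed

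\section{Final remarks}\label{final}

\subsection{\it Regularity of the solutions}
By \eqref{gronwall}, a finite-energy solution that is bounded on $[0,T]\times S^{2n+1}$ is the only finite-energy solution with its datum and force on that interval. So every $u^\xi$ is necessarily unbounded, although the datum misses boundedness only by a power of a logarithm. By \eqref{balance}, $u^\xi(t)\to u_0$ strongly in $W^1$ as $t\to0$. We do not know whether the energy inequality is an equality for these solutions.

\subsection{\it Discussion of the hypotheses}
The force removes the exponentially small tails of the standing waves, switches the probes and the gates on and off, and cancels the seed produced by an unperturbed wave. We have not been able to replace these three operations by a choice of initial data.

The smoothness of the nonlinearity is used in Lemma \ref{expansion} and for the regularity of $f$, so the proof does not cover the pure power $|u|^{p-1}u$. The defocusing sign makes the quantity $R^2$ of Step 1 positive. Finally, a wave of amplitude $A$ and degree $N$ has energy comparable to $A^2N^{1-n}$. On $S^3$, waves that fill a whole fibre cannot have unbounded amplitude and bounded energy, and this is the reason for the condition $n\ge2$.

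\end{document}
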